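\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\fac}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hybrid}{\textsc{Hybrid $k$-Clustering}}
\newcommand{\kmed}{\textsc{$k$-Median}}
\newcommand{\kcen}{\textsc{$k$-Center}}

\title{A Simple Dimension-Free Approximation Scheme\\ for Hybrid Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
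\hybrid{} asks for $k$ balls of radius $r$ that minimize the total distance from the input points to their union. Gadekar and Inamdar [STACS 2025] showed that it has a $(1+\eps,1+\eps)$-bicriteria approximation scheme, FPT in $k$ and $\eps$, in every class of metrics whose algorithmic scatter dimension $\lambda$ is bounded. We give a much shorter proof, directly from the definition of this dimension. Our algorithm guesses one scale per cluster and then repeats a single sampling step. Its success probability follows from one averaging inequality.

The exponent in our running time is $O(\frac k\eps\log\frac k\eps\log\frac1\eps\cdot\lambda(\frac\eps{40}))$. The earlier proof yields the same expression with $\log\frac k\eps$ in place of $\log\frac1\eps$. The earlier \emph{statement} omits this factor because of a slip in a calculation, and we show separately that under Gap-ETH the factor cannot be omitted. In Euclidean spaces we also improve on the stated running time.
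\end{abstract}

\section{Introduction}

\kmed{} minimizes the total distance from the points to their centers, and \kcen{} minimizes the largest one. Both have long had approximation schemes in Euclidean space that are FPT in $k$ and $\eps$ and polynomial in the dimension~\cite{BHI02,KSS10}. Abbasi et al.~\cite{ABB23} unified such results, across many objectives and metrics, through the notion of \emph{algorithmic scatter dimension}.

Fomin et al.~\cite{FGISZ24} introduced an objective that interpolates between the two problems. An instance $\cI=(M,k,r)$ of \hybrid{} consists of a metric space $M=(P,\fac,\dist)$ with $n$ clients $P$ and a possibly infinite set $\fac$ of facilities, an integer $k\ge1$, and a radius $r\ge0$. For $S\subseteq P$, $X\subseteq\fac$ and $\alpha\ge 0$, put
\[
\dist_\alpha(p,X)=\max\{\dist(p,X)-\alpha,\,0\},\qquad \cost_\alpha(S,X)=\sum_{p\in S}\dist_\alpha(p,X).
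\]
Let $\OPT$ be the minimum of $\cost_r(P,X)$ over sets $X$ of at most $k$ facilities. Such a set is a \emph{$(1+\eps,1+\eps)$-bicriteria solution} if $\cost_{(1+\eps)r}(P,X)\le(1+\eps)\OPT$. Fomin et al.\ find one in $\mathbb R^d$ in time $2^{(kd/\eps)^{O(1)}}n^{O(1)}$.

Gadekar and Inamdar~\cite{GI25} removed the exponential dependence on $d$ and covered all classes of bounded algorithmic scatter dimension. Their proof, the only one we know of, extends the machinery of~\cite{ABB23}. It computes a distance bound for every client, builds an initial solution greedily from these bounds, and switches at random between two sampling distributions. It then needs separate arguments for the range of the radii that arise and for the mass of each kind of useful sample. We prove their theorem without these steps. Throughout, $\log x$ means $\max\{1,\log_2x\}$.

\begin{theorem}[Main Theorem]\label{thm:main}
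Let $\cM$ be a class of metric spaces whose algorithmic $\eta$-scatter dimension is at most $\lambda(\eta)$ for every $\eta\in(0,1)$. There is a randomized algorithm that, given an instance $\cI$ of \hybrid{} over a space in $\cM$ and $\eps\in(0,1)$, returns a $(1+\eps,1+\eps)$-bicriteria solution with high probability in time
\[
2^{O\left(\frac k\eps\,\log\frac k\eps\,\log\frac1\eps\;\lambda(\eps/40)\right)}\cdot|\cI|^{O(1)}.
\]
\end{theorem}

Besides continuous Euclidean spaces, this covers metrics of bounded doubling dimension or bounded treewidth~\cite{ABB23} and the metrics of any proper minor-closed graph class~\cite{BP25}. In the Euclidean case, a change to one line of the algorithm improves the exponent $O(k\log k\cdot\eps^{-5}\log^2\frac1\eps)$ stated in~\cite{GI25}.

\begin{theorem}[Euclidean spaces]\label{thm:euclid}
For $P\subset\fac=\mathbb R^d$, a $(1+\eps,1+\eps)$-bicriteria solution can be found with high probability in time $2^{O(k\eps^{-3}\log\frac k\eps\log\frac1\eps)}\cdot|\cI|^{O(1)}$.
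\end{theorem}

\paragraph{The running time stated in~\cite{GI25}.}
The main theorem of~\cite{GI25} is printed with the exponent $O(\ell)$, where $\ell=\frac k\eps\log\frac k\eps\cdot\lambda(\eps/40)$. Theorem~\ref{thm:main} has an additional factor $\log\frac1\eps$, so it does not give the printed bound. Neither does the proof in~\cite{GI25}. It has $O(\ell)$ iterations, each succeeding with probability $\Omega(\eps/k)$, and its last line equates $(\eps/k)^{O(\ell)}$ with $\exp(-O(\ell))$. The exponent it establishes is $O(\ell\log\frac k\eps)$, and ours is $O(\ell\log\frac1\eps)$. The next theorem shows that the printed bound is false unless Gap-ETH fails, already for $r=0$.

\begin{theorem}[Lower bound]\label{thm:lower}
Assume randomized Gap-ETH. There are constants $c,\lambda_0>0$ and a class $\cM$ of finite metric spaces, closed under scaling and of algorithmic $\eta$-scatter dimension at most $\lambda_0$ for all $\eta\in(0,1)$, with the following property. For every sufficiently small fixed $\eps>0$, no randomized algorithm computes a $(1+\eps)$-approximation for \kmed{} on $\cM$ in time $2^{c\,\frac k\eps\log k\log\frac1\eps}\cdot|\cI|^{O(1)}$.
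\end{theorem}

Thus, for constant $\lambda$ and $k\ge1/\eps$, the exponent in Theorem~\ref{thm:main} is optimal up to a constant factor. The proof of Theorem~\ref{thm:main} is contained in Section~\ref{sec:scheme} and uses no outside result. Sections~\ref{sec:euclid} and~\ref{sec:lower} prove the other two theorems and are not needed for it.

\subsection{Technical Overview}

\paragraph{Requests and witnesses.}
We keep the basic loop of~\cite{ABB23}, which descends from~\cite{BHI02}, and we measure the current cost at an inflated radius as in~\cite{GI25}. Each center $x_i$ is computed from a list of \emph{requests} $(p,\delta)$, each asking that it lie within distance $\delta$ of the client $p$. We make progress by adding a request that the optimal center $o_i$ satisfies and $x_i$ clearly violates. Scatter dimension limits how often this can happen \emph{for each value of $\delta$}. The difficulty is to get by with few values.

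\paragraph{Fixing the radii in advance.}
In~\cite{ABB23,GI25}, the radius $\delta$ is derived from the distance between $p$ and the current solution. The solution must then be kept under control, which is the purpose of the initialization and of the restricted sampling. We instead guess a scale $s_i$ for each optimal cluster, roughly $r$ plus its average cost. We draw $\delta$ at random from a fixed geometric grid between about $\eps s_i$ and $s_i/\eps$. The bound on the number of steps is then immediate.

\paragraph{Why these radii suffice.}
Rounding distances up to the grid costs little. A client beyond the top of the grid can reach the current solution by way of an average member of its own cluster. Only an $O(\eps)$ fraction of each cluster lies that far out, so these detours add only an $O(\eps)$ fraction of the current cost and of $\OPT$. This holds however bad the current solution is, so no initialization or invariant is needed.

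\paragraph{Related ideas.}
Guessing a radius for each cluster is standard; see, e.g.,~\cite{BHI02,CGKLL19}. Cutting a cluster off at $\eps$ and $1/\eps$ times its average cost is familiar from coreset constructions~\cite{CSS21}. Bhore, Gadekar and Inamdar~\cite{BGI25} combine scatter dimension with coresets for constrained $(k,z)$-clustering, and also speed up the scheme of~\cite{ABB23} for \kmed{}. The factor $\frac k\eps\log\frac1\eps$ already appears in their exponent. Our contribution is to show that a guessed grid, together with Lemma~\ref{lem:progress}, replaces the rest of the analysis for the hybrid objective.

\section{Background on Algorithmic Scatter Dimension}

The two definitions below are due to Abbasi et al.~\cite{ABB23}. We use them in the form given in~\cite{GI25}.

\begin{definition}[Ball Intersection]
A \emph{Ball Intersection algorithm} $\cC$ for $\cM$ receives $M\in\cM$, a finite set $Q\subseteq P\times\mathbb R_{>0}$ of requests, and $\eta>0$. In time polynomial in its input size and $1/\eta$, it either fails or returns a facility $x=\cC(M,Q,\eta)$ with $\dist(p,x)\le(1+\eta)\delta$ for all $(p,\delta)\in Q$. It does not fail if some $o\in\fac$ has $\dist(p,o)\le\delta$ for all $(p,\delta)\in Q$.
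\end{definition}

\begin{definition}[Algorithmic scatter dimension]\label{def:scatter}
A \emph{$(\cC,\eta)$-scattering} in $M$ is a sequence of triples $(x_j,p_j,\delta_j)\in\fac\times P\times\mathbb R_{>0}$ such that
\begin{itemize}
\item $x_j=\cC(M,\{(p_1,\delta_1),\dots,(p_{j-1},\delta_{j-1})\},\eta/2)$ for all $j\ge2$, and
\item $\dist(p_j,x_j)>(1+\eta)\delta_j$ for all $j\ge 1$.
\end{itemize}
The \emph{algorithmic $\eta$-scatter dimension} of $\cM$ is at most $\lambda(\eta)$ if, for some Ball Intersection algorithm $\cC$, every $(\cC,\eta)$-scattering in a space of $\cM$ has at most $\lambda(\eta)$ triples with any one radius $\delta$.
\end{definition}

As in~\cite{GI25}, our algorithm has access to such a $\cC$ and to $\lambda$, which we take to be a positive integer. That paper begins with an exponential search for $\OPT$, and we make the corresponding convention on bit lengths: $r+\OPT$ is either zero or between $2^{-|\cI|^{O(1)}}$ and $2^{|\cI|^{O(1)}}$. If it is zero, the clients themselves form an optimal solution, so we assume $r+\OPT>0$.

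\section{Bicriteria FPT Approximation Scheme}\label{sec:scheme}

\subsection{Algorithm}

Put $\eta=\eps/40$ and $r'=(1+\eps)r$. For a scale $s>0$, define the grid
\[
\Gamma(s)=\{\eta s(1+\eta)^j : 0\le j<m\},\qquad m=1+\lceil\log_{1+\eta}\eta^{-2}\rceil=O\!\left(\tfrac1\eps\log\tfrac1\eps\right).
\]
Its smallest element is $\eta s$ and its largest is at least $s/\eta$. Let $L=km\lambda(\eta)+1$. Algorithm~\ref{alg} takes one scale per cluster as input, and we will try all relevant choices.

\begin{algorithm}[ht]
\caption{One trial, given scales $s_1,\dots,s_k>0$}\label{alg}
\begin{algorithmic}[1]
\State For each $i\in[k]$, let $Q_i=\emptyset$ and let $x_i$ be an arbitrary facility
\For{$L$ iterations}
\State Record $X=\{x_1,\dots,x_k\}$; leave the loop if $\cost_{r'}(P,X)=0$
\State Sample $p\in P$ with probability proportional to $\dist_{r'}(p,X)$
\State Sample $i\in[k]$ uniformly, and then $\delta\in\Gamma(s_i)$ uniformly
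\State Add $(p,\delta)$ to $Q_i$ and set $x_i\gets\cC(M,Q_i,\eta/2)$; leave the loop if $\cC$ fails\label{line:update}
\EndFor
\State \Return the recorded $X$ with the smallest $\cost_{r'}(P,X)$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Fix an optimal solution $O=\{o_1,\dots,o_k\}$, with repetitions allowed. Partition $P$ into clusters $C_1,\dots,C_k$ by assigning each client to a nearest optimal center. Let $a_i=\cost_r(C_i,O)/|C_i|$, or $a_i=0$ if $C_i$ is empty. The scales are \emph{correct} if
\[
\rho_i\le s_i\le2\rho_i\quad\text{for all }i,\qquad\text{where }\rho_i=r+a_i+\OPT/n.
\]
Call $X$ \emph{good} if $\cost_{r'}(P,X)\le(1+\eps)\OPT$. Call an iteration \emph{successful} if its choices $p,i,\delta$ satisfy
\begin{equation}\label{eq:success}
\dist(p,o_i)\le\delta\qquad\text{and}\qquad\dist(p,X)>(1+\eta)\delta.
\end{equation}
The theorem follows from two lemmas, proved in Sections~\ref{ss:length} and~\ref{ss:progress}.

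\begin{lemma}\label{lem:length}
As long as all iterations are successful, $\cC$ does not fail. Moreover, the $L$ iterations cannot all be successful.
\end{lemma}

\begin{lemma}\label{lem:progress}
If the scales are correct and the current $X$ is not good, then the iteration is successful with probability at least $\eta/(km)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the scales are correct. By Lemma~\ref{lem:progress}, with probability at least $\pi=(\eta/km)^L$, every iteration is successful until a good solution is recorded. By Lemma~\ref{lem:length}, a good solution is then indeed recorded. So the best output of $\lceil n/\pi\rceil$ trials is good with probability at least $1-e^{-n}$, and
\[
\log(1/\pi)=O\!\left(\tfrac k\eps\log\tfrac k\eps\log\tfrac1\eps\cdot\lambda(\eps/40)\right).
\]

It remains to find correct scales. Rounding each $\rho_i$ up to a power of two gives correct scales, and we may number the clusters so that $s_1\le\dots\le s_k$. Since $(r+\OPT)/n\le\rho_i\le2(r+\OPT)$, these scales lie in a window of $h=\lceil\log_2n\rceil+2$ consecutive powers of two. There are $|\cI|^{O(1)}$ possible windows, and each contains $\binom{k+h-1}{k}\le2^{k+2}n$ nondecreasing $k$-tuples. We run the trials for all these tuples and return the best solution found.
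\end{proof}

\subsubsection{Bounding the number of successful iterations}\label{ss:length}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
By the first condition in~\eqref{eq:success}, $o_i$ satisfies every request in $Q_i$, so $\cC$ does not fail. Fix $i$ and list the triples $(x_i,p,\delta)$ of the iterations that choose $i$, with $x_i$ taken before the update. Since $\dist(p,x_i)\ge\dist(p,X)>(1+\eta)\delta$, they form a $(\cC,\eta)$-scattering. Its radii lie in $\Gamma(s_i)$, so its length is at most $m\lambda(\eta)$. Summing over $i$ gives at most $L-1$ iterations.
\end{proof}

\subsubsection{Bounding the probability of success}\label{ss:progress}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Call $p\in C_i$ a \emph{witness} if~\eqref{eq:success} holds for some $\delta\in\Gamma(s_i)$. Let $W$ be the set of witnesses and let $Z=\cost_{r'}(P,X)$. We show that
\begin{equation}\label{eq:key}
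\cost_{r'}(P\setminus W,X)\le(1+11\eta)\OPT+\eta Z.
\end{equation}

Fix a nonempty cluster $C_i$ and put $b_i=\cost_{r'}(C_i,X)/|C_i|$. Over $q\in C_i$, the average of $\dist(q,o_i)$ is at most $r+a_i\le s_i$, and the average of $\dist(q,X)$ is at most $r'+b_i\le2s_i+b_i$. Call $p\in C_i$ \emph{outer} if $\dist(p,o_i)>s_i/\eta$. By Markov's inequality, at most $\eta|C_i|$ clients of $C_i$ are outer.

Let $p\in C_i\setminus W$. If $p$ is not outer, let $\delta$ be the smallest element of $\Gamma(s_i)$ with $\delta\ge\dist(p,o_i)$. Then $\delta\le(1+\eta)\dist(p,o_i)+\eta s_i$. As $p$ is not a witness,
\[
\dist(p,X)\le(1+\eta)\delta\le(1+3\eta)\dist(p,o_i)+2\eta s_i.
\]
If $p$ is outer, averaging $\dist(p,X)\le\dist(p,o_i)+\dist(o_i,q)+\dist(q,X)$ over $q\in C_i$ gives
\[
\dist(p,X)\le\dist(p,o_i)+3s_i+b_i\le(1+3\eta)\dist(p,o_i)+b_i.
\]
Now substitute $\dist(p,o_i)\le r+\dist_r(p,O)$ and $s_i\le2(r+a_i+\OPT/n)$. The terms in $r$ add up to at most $(1+7\eta)r\le r'$. Hence, in both cases,
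\[
\dist_{r'}(p,X)\le(1+3\eta)\dist_r(p,O)+4\eta\,(a_i+\OPT/n)+b_i\cdot\mathbf 1[p\text{ is outer}].
\]
Summed over all clients, the three nonnegative terms on the right contribute at most $(1+3\eta)\OPT$, $8\eta\,\OPT$ and $\sum_i\eta|C_i|b_i=\eta Z$, respectively. This proves~\eqref{eq:key}.

Since $X$ is not good, $Z>(1+40\eta)\OPT$. As $\eta<1/40$, this gives $(1+11\eta)\OPT\le(1-2\eta)Z$. By~\eqref{eq:key}, the witnesses carry cost at least $\eta Z$, so the sampled client is a witness with probability at least $\eta$. Its cluster index and a suitable $\delta$ are then drawn with probability at least $1/(km)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extension: A Faster Scheme in Euclidean Spaces}\label{sec:euclid}

Lemma~\ref{lem:progress} does not depend on how the centers are updated. In $\mathbb R^d$ we can therefore replace $\cC$ by the classical relaxation method~\cite{Agm54,MS54} and use its usual potential argument. Here arithmetic operations and square roots have unit cost.

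\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Replace line~\ref{line:update} by moving $x_i$ to the nearest point $x_i'$ of the closed ball of radius $\delta$ around $p$. In a successful iteration this ball contains $o_i$, and $\|x_i-x_i'\|>\eta\delta$. Since the ball is convex, $\langle x_i-x_i',\,o_i-x_i'\rangle\le0$, and so
\[
\|x_i'-o_i\|^2\le\|x_i-o_i\|^2-\|x_i-x_i'\|^2<\|x_i-o_i\|^2-\eta^2\delta^2.
\]
Thus $\|x_i-o_i\|$ never increases while all iterations are successful. After the first iteration that uses a given pair $(i,\delta)$, it is at most $2\delta$. Hence that pair is used at most $1+4/\eta^2$ times. Lemma~\ref{lem:length} therefore holds with $\lambda(\eta)$ replaced by $\lceil1+4/\eta^2\rceil$ in the definition of $L$, and the rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We use Gap-ETH~\cite{Din16,MR17} in its bounded-occurrence form, which is no loss of generality (see~\cite{Man20}).

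\begin{hypothesis}[Randomized Gap-ETH]\label{hyp}
There are constants $c_0,\sigma\in(0,1)$ and $\Delta\in\mathbb N$ such that no randomized algorithm solves the following problem with probability $2/3$ in time $O(2^{c_0N})$. Given a 3-CNF formula with $N$ variables, each occurring in at most $\Delta$ clauses, distinguish the case that it is satisfiable from the case that every assignment falsifies at least $\sigma N$ clauses.
\end{hypothesis}

The reduction follows the usual route from coverage to \kmed{}~\cite{GK99}, and it uses random subsets, as is common under Gap-ETH~\cite{Man20}. The additional point is to spread the instance over $\Theta(\frac1\eps\log\frac1\eps)$ distance scales, each of which has constant scatter dimension.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $D=\Delta+1$ and $\beta=\sigma/(20D^2)$. Fix a small $\eps$, and let $N$ be large in terms of $\eps$. Define
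\[
\gamma=\frac\eps\beta,\quad R=\Big\lfloor\log_{1+\gamma}\frac1\gamma\Big\rfloor,\quad t=\Big\lfloor\frac{\beta R}{6D^2}\Big\rfloor,\quad g=\Big\lfloor\frac{\log N}{\log(2/\beta)}\Big\rfloor,\quad k=\Big\lfloor\frac N{gt}\Big\rfloor.
\]
Then $t=\Theta(\frac1\eps\log\frac1\eps)$ and $g=\Theta(\log N)$. Consequently
\begin{equation}\label{eq:size}
\tfrac k\eps\log k\log\tfrac1\eps=O(N),
\end{equation}
with a constant that depends only on $\sigma$ and $\Delta$.

\medskip\noindent\textbf{A coverage problem.}
Let $U$ consist of the variables and the clauses, so $|U|\le DN$. A literal \emph{covers} its variable and the clauses that contain it. Each literal covers at most $D$ elements, and each element is covered by at most three literals. If the formula is satisfiable, its $N$ true literals cover $U$.

In the other case, suppose that a set of at most $N$ literals misses $u$ variables and $v$ clauses. It contains both literals of at most $u$ variables. An assignment that follows it wherever it contains exactly one literal falsifies at most $v+\Delta u$ clauses. Hence it misses $u+v\ge\sigma N/D=20\beta DN$ elements.

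\medskip\noindent\textbf{Bundles.}
Split $U$ into blocks $U_0,\dots,U_{R-1}$ of size at most $2DN/R$. The \emph{type} of a literal is the set of at most $D$ blocks in which it covers an element. There are at most $2^R$ types. Call a type \emph{large} if at least $\sqrt N$ literals have it. For each large type, draw $N^3$ independent uniform $g$-subsets of its literals, called \emph{bundles} of that type. With probability $1-o(1)$:
\begin{enumerate}
\item[(a)] every set containing at least a $\beta$ fraction of the literals of a large type contains a bundle of that type;
\item[(b)] any two different bundles cover at most $12D$ common elements.
\end{enumerate}
For (a), each draw lies in a given such set with probability at least $(\beta/2)^g\ge1/N$. So (a) fails with probability at most $2^{R}2^{2N}e^{-N^2}$. For (b), fix one bundle. At most $3Dg$ literals cover an element that it covers. Another draw contains 13 of them with probability at most $(3Dg^2/\sqrt N)^{13}$, and there are $O(N^6)$ pairs of draws.

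\medskip\noindent\textbf{Facilities.}
A \emph{facility} is a set of at most $t$ bundles with pairwise disjoint types, and it covers what its literals cover. There are $N^{O(t)}$ facilities. Any $k$ of them contain at most $N$ literals, so in the unsatisfiable case they miss at least $20\beta DN$ elements.

In the satisfiable case, we fill $k$ facilities one after another with bundles of true literals that have not yet been used. Suppose that at least $4\beta N$ true literals are unused and that the current facility has fewer than $t$ bundles. The types of these bundles involve at most $tD$ blocks, and at most $3tD\cdot2DN/R\le\beta N$ literals cover an element of those blocks. At most $2^R\sqrt N\le\beta N$ literals have a type that is not large. Discarding both groups leaves at least $2\beta N$ unused true literals, out of $2N$ literals in all. They form at least a $\beta$ fraction of some large type, so (a) provides a bundle that can be added.

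The process therefore ends with fewer than $4\beta N$ unused true literals, or with all $k$ facilities full and $N-kgt<gt\le4\beta N$ unused ones. Either way, the $k$ facilities miss at most $4\beta DN$ elements.

\medskip\noindent\textbf{The metric.}
Let $d_j=(1+\gamma)^j$, so that $1\le d_j\le1/\gamma$ for $0\le j\le R$. For each element of $U_j$, create $w_j=\lceil1/(\gamma d_j)\rceil$ clients. Join each of them to every facility, by an edge of length $d_j$ if the facility covers the element and of length $d_{j+1}$ otherwise. Take the shortest-path metric. Every edge is a shortest path, because any other path between its ends has length at least $d_j+2\ge d_{j+1}$.

Since $1\le\gamma w_jd_j\le2$, the \kmed{} cost of a solution is $B=\sum_j|U_j|w_jd_j\le2DN/\gamma$, plus an amount between 1 and 2 for each missed element. In the unsatisfiable case, every solution costs at least $B+20\beta DN$. In the satisfiable case, a $(1+\eps)$-approximation costs at most
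\[
(1+\eps)(B+8\beta DN)\le B+18\beta DN.
\]
So a $(1+\eps)$-approximation distinguishes the two cases.

\medskip\noindent\textbf{Scatter dimension.}
Let $\cM$ consist of all rescalings of the spaces built in this way, for all $\eps$, in which (b) holds. Let $\cC$ scan the facilities. Scaling does not affect the following argument, so we ignore it.

Take the triples of one radius $\delta$ in a $(\cC,\eta)$-scattering, and call their pairs $(x_1,p_1),\dots,(x_\ell,p_\ell)$, where $\ell\ge3$. With $\theta=(1+\eta)\delta$, we have
\[
\dist(p_a,x_b)\le\theta<\dist(p_a,x_a)\qquad\text{for all }a<b.
\]
For $a<\ell$, let $u_a$ be the element represented by $p_a$. Its block $U_j$ must satisfy $d_j\le\theta<d_{j+1}$, so all the $u_a$ lie in the same block. Moreover, $u_a$ is covered by $x_b$ for $b>a$ but not by $x_a$, so the $u_a$ are distinct.

A facility has at most one bundle that covers elements of $U_j$. These bundles of $x_{\ell-1}$ and $x_\ell$ both cover $u_1,\dots,u_{\ell-2}$. They are different, because only the second covers $u_{\ell-1}$. By (b), $\ell\le\lambda_0:=12D+2$.

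\medskip
Finally, for fixed $\eps$ the instance is built in time polynomial in $N$. By~\eqref{eq:size}, there is a constant $c>0$, independent of $\eps$, for which the algorithm excluded by the theorem would distinguish the two cases in time $2^{c_0N/2}N^{O(1)}$. This contradicts Hypothesis~\ref{hyp}.
\end{proof}

On this class, the exponent printed in~\cite{GI25} is $O(\frac k\eps\log k)$ for $k\ge1/\eps$. Theorem~\ref{thm:lower} rules this out once $\eps$ is a small enough constant.

\section{Conclusion}

Once the radii of the requests are fixed in advance, the approximation scheme of Gadekar and Inamdar reduces to a counting argument and inequality~\eqref{eq:key}. The resulting exponent is no larger than the one their proof establishes. Under Gap-ETH it is optimal for constant $\lambda$ and $k\ge1/\eps$. We have not revisited their coreset construction or their extension to general norms. We leave open whether the factor $\log\frac k\eps$ can be replaced by $\log k$ with an equally short proof.

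\begin{thebibliography}{99}

\bibitem{ABB23} F.~Abbasi, S.~Banerjee, J.~Byrka, P.~Chalermsook, A.~Gadekar, K.~Khodamoradi, D.~Marx, R.~Sharma, and J.~Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. In \emph{FOCS}, 2023. arXiv:2304.03146.

\bibitem{Agm54} S.~Agmon. The relaxation method for linear inequalities. \emph{Canadian Journal of Mathematics}, 6, 1954.

\bibitem{BHI02} M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk. Approximate clustering via core-sets. In \emph{STOC}, 2002.

\bibitem{BGI25} S.~Bhore, A.~Gadekar, and T.~Inamdar. Clustering under constraints: Efficient parameterized approximation schemes. arXiv:2504.06980, 2025.

\bibitem{BP25} R.~Bourneuf and M.~Pilipczuk. Bounding $\eps$-scatter dimension via metric sparsity. In \emph{SODA}, 2025. arXiv:2410.10191.

\bibitem{CGKLL19} V.~Cohen-Addad, A.~Gupta, A.~Kumar, E.~Lee, and J.~Li. Tight FPT approximations for $k$-median and $k$-means. In \emph{ICALP}, 2019.

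\bibitem{CSS21} V.~Cohen-Addad, D.~Saulpic, and C.~Schwiegelshohn. A new coreset framework for clustering. In \emph{STOC}, 2021.

\bibitem{Din16} I.~Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. \emph{Electronic Colloquium on Computational Complexity}, 2016.

\bibitem{FGISZ24} F.~V.~Fomin, P.~A.~Golovach, T.~Inamdar, S.~Saurabh, and M.~Zehavi. Hybrid $k$-clustering: Blending $k$-median and $k$-center. In \emph{APPROX}, 2024. arXiv:2407.08295.

\bibitem{GI25} A.~Gadekar and T.~Inamdar. Dimension-free parameterized approximation schemes for hybrid clustering. In \emph{STACS}, 2025. Statements are quoted from arXiv:2501.03663.

\bibitem{GK99} S.~Guha and S.~Khuller. Greedy strikes back: Improved facility location algorithms. \emph{Journal of Algorithms}, 31(1), 1999.

\bibitem{KSS10} A.~Kumar, Y.~Sabharwal, and S.~Sen. Linear-time approximation schemes for clustering problems in any dimensions. \emph{Journal of the ACM}, 57(2), 2010.

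\bibitem{Man20} P.~Manurangsi. Tight running time lower bounds for strong inapproximability of maximum $k$-coverage, unique set cover and related problems (via $t$-wise agreement testing theorem). In \emph{SODA}, 2020. arXiv:1910.11850.

\bibitem{MR17} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.

\bibitem{MS54} T.~S.~Motzkin and I.~J.~Schoenberg. The relaxation method for linear inequalities. \emph{Canadian Journal of Mathematics}, 6, 1954.

\end{thebibliography}
\end{document}
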